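\documentclass[12pt, reqno]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\FX}{\operatorname{Fract}_X}
\newcommand{\cO}{\mathcal O}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bp}{\boldsymbol p}

\begin{document}

\title[Prime factors of quantum homogeneous spaces]{The Quantum Gel'fand-Kirillov Conjecture for Prime Factors of Quantum Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be any field, $q\in k^\times$ not a root of unity, and $G$ a connected reductive group. We prove the quantum Gel'fand-Kirillov conjecture for every coideal subalgebra of $\cO_q(G)$, and for every prime factor of every quantum homogeneous space of $\cO_q(G)$. In particular, all of these prime factors are domains. We also prove it for the completely prime factors of quantum spherical varieties with torsionfree parameter group. As a consequence we obtain PI degree parity with a quantum affine space at all but finitely many roots of unity.
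\end{abstract}
\maketitle

\section{Introduction}

This paper gives a way of deleting derivations in algebras that need not be iterated skew polynomial rings. Cauchon \cite{cau} and Haynal \cite{hay} showed that the completely prime factors of suitable rings $k[x_1][x_2;\tau_2,\delta_2]\dotsb[x_n;\tau_n,\delta_n]$ have the same division rings of fractions as factors of a quantum affine space $\cO_{\bl}(k^n)$. Their algorithms remove the $\delta_i$ one at a time, so they depend on having such a presentation. We use instead an action of a quantized enveloping algebra, whose generators supply higher $q$-skew derivations in Haynal's sense.

The {\em quantum Gel'fand-Kirillov conjecture} predicts that, for a generic quantized coordinate ring $A$ and a prime ideal $P$, the ring $\Fract A/P$ is the division ring of fractions of a quantum affine space over an extension field of $k$; see \cite[II.10.4]{BG}. It is known for the skew polynomial rings of \cite{cau, panov}. It is also known for particular algebras, such as $\cO_q(G)$ \cite{caldero} and the quantum $2$-sphere \cite{FS}, and the prime spectra of $\cO_q(G)$ and of quantum flag varieties are well understood \cite{joseph, yakflag, yak}. To our knowledge there has been no result for quantum homogeneous spaces in general, even for $P=0$. Symmetry alone is no guarantee of such a result: the classical conjecture fails for the enveloping algebra of every simple Lie algebra outside type $A$ \cite{premet, gavrish}.

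A {\em quantum homogeneous space} is a right coideal subalgebra of $\cO_q(G)$ over which $\cO_q(G)$ is faithfully flat on both sides \cite{MS}. By a {\em quantum spherical variety} we mean a noetherian, locally finite $U_q(\mathfrak g)$-module algebra $A$ in which each simple module occurs at most once. Its {\em parameter group} is generated by $q$ and the scalars $c$ such that $uv=cvu\ne0$ for some highest weight vectors $u,v\in A$. We prove the following.

\begin{theorem}\label{intro}
Let $k$ be a field, $q\in k^\times$ not a root of unity, and $G$ a connected reductive group.

{\rm (1)} If $A$ is any right coideal subalgebra of $\cO_q(G)$, then $\Fract A\cong\Fract\cO_{\bl}(k^n)$ for some $n$ and some matrix $\bl$ of powers of $q$.

{\rm (2)} If $A$ is a quantum homogeneous space, then every prime ideal $P$ of $A$ is completely prime, and
\[
\Fract A/P\cong\Fract\cO_{\bp}(K^m)
\]
for some field extension $K\supseteq k$, some $m\ge0$ and some matrix $\bp$ over $k$. We may take $K=k$ when $P$ is graded by the weight lattice.

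{\rm (3)} If $A$ is a quantum spherical variety with torsionfree parameter group, then the description of $\Fract A/P$ in {\rm (2)} holds for every completely prime ideal $P$.
\end{theorem}

In the second section we compare an ideal with the largest ideal inside it that is stable under one Chevalley generator. The map used for this is the one in \cite[Proposition 2.3]{hay}. Its iterates are Feigin homomorphisms \cite{IM}, and Caldero used a related Taylor lemma in \cite{caldero}. In the third section we invert the highest weight vectors and determine when the result is a twisted product of a quantum Schubert cell algebra with its own invariants. This is an analogue of the local structure theorem of \cite{BLV}; for algebras containing the whole quantum unipotent group, a factorization as vector spaces was studied in \cite{BS}. Our repeated use of the positivity of the invariant form has precedents in \cite{joseph, HK}. The fourth section proves the main theorem by an induction along minimal parabolic subgroups, modelled on the classical theory of Borel orbits \cite{knop}. The fifth section derives Theorem \ref{intro}. In the last section we specialize to roots of unity and compute PI degrees. The results there exclude a finite set of roots of unity, which we do not determine. For quantum symmetric spaces, PI degrees were recently found by Song and Zhang \cite{SZ}.

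The following conventions are in force throughout.
\begin{itemize}
\item $X$ is the weight lattice of $G$, $\Phi$ the root system, $\alpha_i$ the simple roots, and $W$ the Weyl group, with longest element $w_0$.
\item $(\,,\,)$ is a positive definite $W$-invariant form on $X\otimes\mathbb Q$ with $(\alpha,\alpha)=2$ for short roots. We put $\mu_i=2(\alpha_i,\mu)/(\alpha_i,\alpha_i)$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$.
\item $U=U_q(\mathfrak g)$ has generators $E_i,F_i,K_i^{\pm1}$ and subalgebras $U^\pm$, $U^0$, $U^+[w]$, as in \cite{jantzen}.
\item {\em Graded} means graded by $X$, and graded maps preserve degrees. On any graded space, $K_i$ acts in degree $\mu$ as $q^{(\alpha_i,\mu)}$.
\item For a graded Ore domain $R$, the graded division ring obtained by inverting all nonzero homogeneous elements is $\FX R$.
\end{itemize}

\begin{definition}
A {\em $U$-algebra} is a graded $k$-algebra $A$ which is a sum of finite dimensional graded $U$-modules, with $E_i$ and $F_i$ acting in degrees $\alpha_i$ and $-\alpha_i$, such that
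\begin{equation}\label{leib}
\begin{split}
E_i(ab)&=E_i(a)b+K_i(a)E_i(b),\\
F_i(ab)&=F_i(a)K_i^{-1}(b)+aF_i(b).
\end{split}
\end{equation}
We always assume that $A$ is noetherian or has finite Gel'fand-Kirillov dimension, so that its completely prime factors are Ore domains. A {\em $U^+$-algebra} is defined in the same way using only the $E_i$, without this last assumption. Its {\em invariants} are the elements killed by every $E_i$.
\end{definition}

The {\em mirror} of $A$ is $A^{\rm op}$ with its degrees negated and with $E_i$ and $F_i$ interchanged. It is again a $U$-algebra, so every statement below has a mirror version.

We need three established results. The first is \cite[Theorem 7.3]{HS}; see also \cite[Section 2.1]{HK}.

\begin{theorem}\label{hs}
{\rm [Heckenberger - Schneider]} The right coideal subalgebras of $U^+U^0$ that contain $U^0$ are the algebras $U^+[w]U^0$ with $w\in W$.
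\end{theorem}

\begin{theorem}\label{count}
{\rm [Gorelik, M\'eriaux - Cauchon, Yakimov]} The algebra $U^+$ has exactly $|W|$ graded prime ideals.
\end{theorem}

See \cite{gorelik}, and \cite{MC, yak} for arbitrary $k$ and $q$. The statement extends from simple to semisimple $\mathfrak g$ because graded primes are strongly rational \cite[II.6.4]{BG}, which makes their number multiplicative on tensor products.

A {\em CGL extension} is an algebra $B=k[x_1][x_2;\tau_2,\delta_2]\dotsb[x_n;\tau_n,\delta_n]$ with a rational action of a torus $H$, subject to three conditions. The $x_i$ are $H$-eigenvectors, the $\delta_i$ are locally nilpotent, and each $\tau_i$ is the restriction of an element of $H$ whose eigenvalue on $x_i$ is not a root of unity. We write $\tau_i(x_j)=\lambda_{ij}x_j$. The algebra $U^+[w]$, generated by its root vectors, is a CGL extension for $H={\rm Hom}(\mathbb Z\Phi,k^\times)$, and its $\lambda_{ij}$ are powers of $q$ \cite{MC}. The third result collects \cite[Theorem 2.3]{GL}, \cite[II.5.12]{BG} and \cite[3.3.1, 5.4.1, 5.5.1, 6.1.1]{cau}.

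\begin{theorem}\label{cgl}
{\rm [Goodearl - Letzter, Cauchon]} Let $B$ be a CGL extension.

{\rm (1)} $B$ has finitely many $H$-stable primes, and a copy of the quantum torus $\cO_{\bl}((k^\times)^n)$ lies between $B$ and $\Fract B$.

{\rm (2)} Suppose that the $\lambda_{ij}$ generate a torsionfree group. Then every prime $P$ of $B$ is completely prime, and $\Fract B/P\cong\Fract\cO_{\bp}(K^m)$ for some field $K\supseteq k$ and matrix $\bp$ over $k$. If $P$ is $H$-stable, we may take $K=k$.
\end{theorem}

\section{Cores and the Taylor Homomorphism}

Let $A$ be a $U$-algebra and $P$ an ideal. Write $P^{\gr}$ for the largest graded ideal inside $P$. Since $X$ can be ordered, $P^{\gr}$ is prime, or completely prime, when $P$ is. For $V$ equal to $U$, $U^\pm$, $k[E_i]$ or $k[F_i]$, set
\[
(P:V)=\{a\in A\mid Va\subseteq P^{\gr}\}.
\]
This is the largest graded $V$-stable ideal inside $P$. We abbreviate the last two cases to $(P:E_i)$ and $(P:F_i)$, and we call $(P:U)$ the {\em core} of $P$.

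For each $y\in W$, fix a reduced expression $y=s_{i_1}\dotsb s_{i_l}$, and let $U^+(y)$ be the span of the monomials $E_{i_1}^{n_1}\dotsb E_{i_l}^{n_l}$. The next lemma is a standard fact about Demazure modules.

\begin{lemma}\label{demazure}
The spaces $U^+(y)$ are pairwise distinct, and $U^+(w_0)=U^+$.
\end{lemma}

\begin{proof}
Take a finite dimensional simple module with lowest weight $\nu$, and let $v_y\neq0$ have weight $y\nu$. We claim that $U^+(y)v_1=U^-v_y$, for any choice of reduced expression. Let $y=s_iy'$ with $y'$ shorter than $y$. Then $E_iv_y=0$, $v_y\in k[E_i]v_{y'}$ and $v_{y'}\in k[F_i]v_y$. By the commutation relations, $U^-v_y$ is $E_i$-stable and $k[E_i]U^-v_{y'}$ is $U^-$-stable. So these two spaces are equal, and the claim follows by induction.

For regular $\nu$, the highest weight of $U^-v_y$ determines $y$. For $y=w_0$ this space is the whole module. Since $u\mapsto uv_1$ is injective on $U^+_\beta$ when $\nu$ is sufficiently antidominant, we get $U^+(w_0)=U^+$.
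\end{proof}

Consequently, $(P:U^+)$ is obtained from $P^{\gr}$ by finitely many operations $(\,\cdot:E_i)$, and $(P:U^-)$ by finitely many operations $(\,\cdot:F_i)$. For homogeneous $a$ we have $Ua=U^+U^-a=U^-U^+a$ and $U^+k[F_i]a=k[F_i]U^+a$. Therefore
\begin{gather}
(P:U)=((P:U^+):U^-)=((P:U^-):U^+),\label{core}\\
((P:U^+):F_i)=((P:F_i):U^+).\label{commute}
\end{gather}
In particular, if $Q$ is graded and $U^+$-stable, then so is $(Q:F_i)$.

Now fix $i$, and write $F=F_i$ and $\alpha=\alpha_i$. For a graded algebra $D$, let $D[t;\tau]$ be the skew polynomial ring with
\[
\deg t=\alpha,\qquad td=q^{-(\alpha,\deg d)}dt.
\]
Let $F$ act on it by $F(dt^n)=(n)\,dt^{n-1}$, where $(n)=1+q_i^{-2}+\dotsb+q_i^{-2(n-1)}$. This action satisfies \eqref{leib}, and its kernel is $D$. For a graded ideal $P$ of $A$, define
\[
\psi:A\longrightarrow(A/P)[t;\tau],\qquad \psi(a)=\sum_{n\ge0}\frac{F^na+P}{(1)(2)\dotsb(n)}\,t^n .
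\]

\begin{proposition}\label{taylor}
The map $\psi$ is a graded algebra homomorphism that commutes with $F$, and its kernel is $(P:F)$. If $P$ is prime, or completely prime, then so is $(P:F)$.
\end{proposition}

\begin{proof}
An $F$-equivariant map into $(A/P)[t;\tau]$ is determined by its constant term. By \eqref{leib}, the maps $a\otimes b\mapsto\psi(ab)$ and $a\otimes b\mapsto\psi(a)\psi(b)$ are both equivariant. They have the same constant term, so $\psi$ is multiplicative. The statements about the kernel and about completely prime ideals are then clear.

Let $P$ be prime, and let $\psi(a),\psi(b)$ have nonzero lowest terms $ct^m,dt^n$. The coefficient of $t^{m+n}$ in $\psi(arb)$ is $c\,\tau^m((r+P)d)$, which is nonzero for some $r$. Hence $\psi(A)$ is prime.
\end{proof}

So all the cores of a prime, or completely prime, ideal have the same property. Note that this proof uses only the single operator $F$. Likewise, the next lemma holds for any subset of the $E_i$.

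\begin{lemma}\label{ore}
Let $R$ be a $U^+$-algebra and an Ore domain, and let $\Sigma$ be its set of nonzero homogeneous invariants.

{\rm (1)} $\Sigma$ is an Ore set in $R$.

{\rm (2)} Extend the skew derivations $E_i$ to $\FX R$. Every nonzero homogeneous invariant of $\FX R$ lies in $\Sigma\Sigma^{-1}$.
\end{lemma}

\begin{proof}
Every nonzero graded $U^+$-stable subspace of $R$ meets $\Sigma$, by local finiteness.

(1) Let $s\in\Sigma$ and $a\in R$, and choose a finite dimensional graded $U^+$-stable subspace $V$ containing $a$. The graded right ideal $\{r\mid Vr\subseteq sR\}$ is nonzero because $R$ is Ore. It is $U^+$-stable because $K_i(v)E_i(r)=E_i(vr)-E_i(v)r$ and $sR$ is stable. So it meets $\Sigma$, which is the right Ore condition. For the left condition, use $\{r\mid rV\subseteq Rs\}$.

(2) For such an invariant $z$, the graded right ideal $\{r\mid zr\in R\}$ is nonzero and stable. It contains some $s\in\Sigma$, and then $zs\in\Sigma$.
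\end{proof}

The main point of this section is that $\psi$ is birational.

\begin{proposition}\label{birational}
Let $P$ be a graded completely prime ideal with $(P:F)\ne P$. Put $R=A/(P:F)$ and $\overline D=\FX A/P$, and let $\Sigma_0$ be the set of nonzero homogeneous elements of $R$ killed by $F$. Then $\psi$ extends to an isomorphism $R\Sigma_0^{-1}\cong\overline D[t;\tau]$.
\end{proposition}

\begin{proof}
Identify $R$ with its image. By the mirror of Lemma \ref{ore}, $R'=R\Sigma_0^{-1}$ is an $F$-stable subring of $\overline D[t;\tau]$, and $T=R'\cap\overline D$ is a graded division ring. By applying powers of $F$, we see that the leading coefficient of each element of $R'$ lies in $T$.

The elements of $R'$ with zero constant term form a graded ideal, which is nonzero since $P\neq(P:F)$. Choose in it a monic homogeneous element $g$ of least $t$-degree $m\ge1$. By minimality,
\begin{equation}\label{normal}
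gd=q^{-m(\alpha,\deg d)}dg\qquad\text{for all homogeneous }d\in T.
\end{equation}
Up to a scalar, $F^{m-1}g$ is an element $e=t+c$ of $R'$, where $c$ is a scalar multiple of the coefficient of $t^{m-1}$ in $g$. Comparing the coefficients of $t^{m-1}$ in \eqref{normal} gives $ed=q^{-(\alpha,\deg d)}de$. Induction on $t$-degree gives $R'=\bigoplus_n Te^n$.

Write $g=e^m+\sum_{n<m}d_ne^n$ with $d_n\in T$ of degree $(m-n)\alpha$. Then \eqref{normal} says that $d_nd=q^{-(m-n)(\alpha,\deg d)}dd_n$. If $d_n\ne0$, the choice $d=d_n$ gives $q^{(m-n)^2(\alpha,\alpha)}=1$, which is false. So $g=e^m$. Taking constant terms gives $c^m=0$, and hence $c=0$. Thus $R'=T[t;\tau]$. The constant terms of elements of $R$ fill out $A/P$, so $T=\overline D$.
\end{proof}

\begin{definition}
A graded domain $D$ is {\em thin} if $\dim D_\mu\le1$ for all $\mu$. Its homogeneous elements then commute up to scalars. Let $\Gamma(D)$ be the group generated by these scalars and $q$. A graded ideal $M$ of $A$ is {\em toric} if $A/M$ is a thin domain.
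\end{definition}

If $D$ is thin, then $\FX D$ is a thin quantum torus with the same group $\Gamma(D)$.

\begin{corollary}\label{zero}
Let $M$ be a toric ideal of $A$, and put $R=A/(M:U)$. Then $R\subseteq\mathbb T\subseteq\Fract R$ for a quantum torus $\mathbb T$ whose commutation scalars lie in $\Gamma(A/M)$.
\end{corollary}

\begin{proof}
The algebra $A/M$ has this property, with a torus generated by homogeneous elements. If $A/P$ has such a torus $\mathbb T$ and $(P:F_i)\ne P$, then $A/(P:F_i)$ has the torus $\mathbb T[t^{\pm1};\tau]$, by Propositions \ref{taylor} and \ref{birational}. The mirror statement handles $(P:E_i)$. Finitely many such steps lead from $M$ to $(M:U)$.
\end{proof}

\section{Localization at Highest Weight Vectors}

We first need a version of $\psi$ that uses all of $U^+$ at once. For homogeneous $u\in U^+$, write $\Delta(u)=\sum u'K_{\deg u''}\otimes u''$ with $u',u''\in U^+$ homogeneous. Let $N$ be the graded dual of $U^+$, with $N_{-\beta}=(U^+_\beta)^*$. For $f\in N_{-\beta}$ and $g\in N_{-\gamma}$, set
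\[
(fg)(u)=q^{-(\beta,\gamma)}\sum f(u')g(u''),\qquad (E_if)(u)=f(uE_i).
\]
Expanding $\Delta(uE_i)$ shows that $N$ is a $U^+$-algebra. Its only invariants are the scalars.

The standard nondegenerate form on $U^+$ (see \cite[8.30]{jantzen}), rescaled by $q^{-(\beta,\beta)/2}$ in degree $\beta$, gives an algebra isomorphism $U^+\to N$ that negates degrees. So $N$ is generated by elements $f_i$ with $E_jf_i=\delta_{ij}$. Let $N[w]$ be the image of $U^+[w]$. A graded subspace $C\subseteq U^+$ has $U^+$-stable image exactly when $\Delta(C)\subseteq CU^0\otimes U^+$. Thus Theorem \ref{hs} says that {\em the graded $U^+$-stable subalgebras of $N$ are the $N[w]$.}

\begin{lemma}\label{primesN}
The graded prime ideals of $N$ are the annihilators $U^+(y)^\perp$ for $y\in W$.
\end{lemma}

\begin{proof}
If $N_+$ is the augmentation ideal, then $U^+(y)^\perp=(\dotsb(N_+:E_{i_1})\dotsb:E_{i_l})$. This is completely prime by the mirror of Proposition \ref{taylor}. These $|W|$ ideals are distinct by Lemma \ref{demazure}, and Theorem \ref{count} says that there are no others.
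\end{proof}

For a graded algebra $D$, let $N\rtimes D$ be $N\otimes D$ with the multiplication determined by
\[
df=q^{(\beta,\deg d)}fd\qquad(f\in N_{-\beta}).
\]
It is a $U^+$-algebra, with $U^+$ acting on the first factor. We regard its elements as maps $U^+\to D$. Evaluation at $1$ is a homomorphism $\varepsilon:N\rtimes D\to D$, and $a(u)=\varepsilon(ua)$.

If $R$ is a $U^+$-algebra and $\pi:R\to D$ is a graded homomorphism, then
\[
\widetilde\pi:R\longrightarrow N\rtimes D,\qquad\widetilde\pi(a)(u)=\pi(ua)
\]
is the unique equivariant map with $\varepsilon\widetilde\pi=\pi$. It is multiplicative by the argument of Proposition \ref{taylor}.

For the rest of this section, $R$ is a $U^+$-algebra and an Ore domain. With $\Sigma$ as in Lemma \ref{ore}, put $L=R\Sigma^{-1}$. This is a $U^+$-algebra, and its invariants form a graded division ring $S=S(R)$. Let $Z$ be the field of central elements of $S$ of degree zero, and put $N_Z=N\otimes Z\subseteq N\rtimes S$.

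For $\beta\in\mathbb Z\Phi$, let $S^\beta=eS$ be the graded $S$-bimodule that is free on the right on one element $e$, with
\begin{equation}\label{type}
\deg e=-\beta,\qquad de=q^{(\beta,\deg d)}ed\quad\text{for homogeneous }d\in S.
\end{equation}
It is a simple graded bimodule, and $S^\beta\otimes_SS^\gamma\cong S^{\beta+\gamma}$.

\begin{lemma}\label{bimodule}
{\rm (1)} The $S^\beta$ are pairwise nonisomorphic, and each has endomorphism ring $Z$.

{\rm (2)} The elements of $N\rtimes S$ satisfying \eqref{type} are those of $N_{-\beta}\otimes Z$. Every graded $S$-subbimodule $V$ of $N\rtimes S$ equals $(V\cap N_Z)S$.

{\rm (3)} Every graded $U^+$-stable subalgebra of $N\rtimes S$ containing $S$ equals $N[w]\rtimes S$ for some $w$.
\end{lemma}

\begin{proof}
A map $S^\beta\to S^\gamma$ sends $e$ to $e'c$, where $e'$ generates $S^\gamma$ and $c\in S_{\gamma-\beta}$ satisfies $q^{(\gamma,\deg d)}dc=q^{(\beta,\deg d)}cd$ for all homogeneous $d$. If $c\ne0$, the choice $d=c$ gives $q^{(\gamma-\beta,\gamma-\beta)}=1$. Hence $\gamma=\beta$ and $c\in Z$. This proves (1). Part (2) follows, because $N_{-\beta}\otimes S$ is a direct sum of copies of $S^\beta$. Part (3) follows from (2) and Theorem \ref{hs}, applied over the field $Z$.
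\end{proof}

Filter $L$ by the subbimodules $L_{\le n}=\{a\mid U^+_\beta a=0\text{ whenever }\hgt\beta>n\}$, so that $L_{\le0}=S$. This is the filtration induced by height in $N$ through the homomorphism $\widetilde{\rm id}:L\to N\rtimes L$. The top component of $\widetilde{\rm id}(a)$ takes invariant values. We call it the {\em symbol} of $a$. Symbols embed $\gr L$ in $N\rtimes S$ as a graded $U^+$-stable subalgebra. Therefore
\begin{equation}\label{gr}
\gr L=N[w]\rtimes S\qquad\text{for some }w\in W.
\end{equation}
Deleting the derivations from $R$ amounts to showing that $L\cong\gr L$.

\begin{proposition}\label{split}
The following are equivalent.

{\rm (a)} $L$ is semisimple as a graded $S$-bimodule.

{\rm (b)} There is a graded homomorphism $\pi:L\to S$ that is the identity on $S$.

{\rm (c)} There is an isomorphism of $U^+$-algebras $L\cong N[w]\rtimes S$ that is the identity on $S$.
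\end{proposition}

\begin{proof}
Assume (a). By \eqref{gr}, $L$ is the direct sum of isotypic components $L^\beta$ of type $S^\beta$, where $\beta$ runs over sums of positive roots and $L^0=S$. Since $L^\beta L^\gamma\subseteq L^{\beta+\gamma}$, the projection onto $L^0$ is a homomorphism. This gives (b).

Assume (b). The map $\widetilde\pi$ is the identity on $S$. Its kernel is graded and stable and contains no nonzero invariant, so it is zero. Its image is given by Lemma \ref{bimodule}(3). This gives (c), which clearly implies (a).
\end{proof}

We call $R$ {\em split} when these conditions hold.

\begin{proposition}\label{thinsplit}
If $S$ is thin, then $R$ is split.
\end{proposition}

\begin{proof}
Fix $\beta$ of height $n$, and let $V$ be the component of $L_{\le n}$ of degree $-\beta$. By \eqref{gr}, $\gr V$ is the sum of the spaces $N[w]_{-\gamma}\otimes S_{\gamma-\beta}$ with $\hgt\gamma\le n$. So $V$ is finite dimensional.

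For nonzero homogeneous $d\in S$, define $\theta_d(a)=q^{-(\beta,\deg d)}dad^{-1}$ on $V$. These operators commute, because the elements $d$ commute up to scalars. They act by scalars on each of the above summands of $\gr V$. For $\gamma=\beta$, all of the scalars are $1$. For $\gamma\ne\beta$ and $0\ne c\in S_{\gamma-\beta}$, the operator $\theta_c$ acts as $q^{(\gamma-\beta,\gamma-\beta)}\ne1$.

It follows that the symbol map carries the joint generalized $1$-eigenspace in $V$ isomorphically onto $N[w]_{-\beta}$. Hence the $\theta_d$ act trivially on this eigenspace, which means that its elements satisfy \eqref{type}. As $\beta$ varies, these elements generate $L$ as a right $S$-module. So $L$ is a sum of simple bimodules.
\end{proof}

Let $\Gamma$ be a subgroup of $k^\times$ containing $q$. We say that $S$ is {\em $\Gamma$-toric} if $S=\FX\cO$, where $\cO$ is a quantum affine space with homogeneous generators and commutation scalars in $\Gamma$.

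\begin{proposition}\label{primesL}
Suppose that $S$ is $\Gamma$-toric and $\Gamma$ is torsionfree. Then every prime $P$ of $N[w]\rtimes S$ is completely prime, and the division ring of fractions of the factor has the form $\Fract\cO_{\bp}(K^m)$. If $P$ is graded, we may take $K=k$.
\end{proposition}

\begin{proof}
Let $y_1,\dotsc,y_r$ be the generators of $\cO$. The algebra $N[w]\rtimes S$ is the localization of
\[
B=N[w]\rtimes\cO=N[w][y_1;\tau_1]\dotsb[y_r;\tau_r]
\]
at the nonzero homogeneous elements of $\cO$. Now $B$ is a CGL extension with scalars in $\Gamma$. Its torus is $H={\rm Hom}(\mathbb Z\Phi,k^\times)\times(k^\times)^r$, where the first factor acts on $N[w]$ and the second scales the $y_j$. So Theorem \ref{cgl}(2) applies to $P\cap B$.

It remains to show that $P\cap B$ is $H$-stable when $P$ is graded. By Lemma \ref{bimodule}(2), a graded prime is determined by its intersection with $N[w]\otimes Z$. So there are finitely many graded primes, by Theorem \ref{cgl}(1) over $Z$. The torus $H$ permutes them, and hence the orbit of $P\cap B$ is finite. The intersection of this orbit is prime \cite[II.2.9]{BG}, so the orbit is a single point.
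\end{proof}

\section{Main Theorem}

A prime $P$ of $A$ survives when we invert the homogeneous invariants of $A/(P:U^+)$. So we want to show that $A/Q$ is split, with toric invariants, for all the relevant $U^+$-stable ideals $Q$. We will show that these properties pass from $Q$ to $(Q:F_i)$, and then that all of the ideals $Q$ arise in this way from a single one.

Let $Q$ be a graded, $U^+$-stable, completely prime ideal with $(Q:F_i)\ne Q$. Put
\[
R=A/(Q:F_i),\qquad\overline R=A/Q.
\]
Let $L,S$ and $\overline L,\overline S$ be the rings attached to them in the last section. By Proposition \ref{birational} we may write
\[
R\subseteq\overline R[t;\tau]\subseteq\overline D[t^{\pm1};\tau]\subseteq\FX R,\qquad\overline D=\FX\overline R.
\]
We denote the operators on $\FX R$ by $E_j$, and those on $\overline D$ coming from $\overline R$ by $\overline E_j$. Let $[n]=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$.

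\begin{lemma}
For $d\in\overline D_\mu$ and $n\in\mathbb Z$,
\begin{equation}\label{action}
E_j(dt^n)=(\overline E_jd)\,t^n-\delta_{ij}\,q_i^n[\mu_i+n]\,dt^{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $E_jF_i-F_iE_j-\delta_{ij}(K_i-K_i^{-1})/(q_i-q_i^{-1})$ is a $(K_j,K_i^{-1})$-derivation vanishing on $R$. So it vanishes on the localization $\overline D[t;\tau]$. The ideal generated by $t$ is extended from $Q/(Q:F_i)$. Hence it is $E_j$-stable, and $E_j$ induces $\overline E_j$ on the quotient.

Thus $E_jd$ has constant term $\overline E_jd$, and $F_iE_jd=-\delta_{ij}[\mu_i]d$. Likewise, $E_jt$ has constant term $0$, and $F_iE_jt=-\delta_{ij}[2]t$. Since $F_i(t^2)=q_i^{-1}[2]t$, these facts give
\[
E_jd=\overline E_jd-\delta_{ij}[\mu_i]dt,\qquad E_jt=-\delta_{ij}q_it^2.
\]
By \eqref{leib}, $E_jt^n=-\delta_{ij}q_i^n[n]t^{n+1}$ for all $n\in\mathbb Z$. The formula now follows from \eqref{leib} and the identity $[\mu_i]+q_i^{\mu_i+n}[n]=q_i^n[\mu_i+n]$.
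\end{proof}

\begin{proposition}\label{step}
{\rm (1)} There is an injective algebra homomorphism $\iota:\overline S\to S$ that carries $\overline S_\mu$ into $S_{s_i\mu}$.

{\rm (2)} If $\overline R$ is split, then $R$ is split, and either $S=\iota(\overline S)$ or $S\cong\FX\overline S[t;\tau]$ as graded algebras.
\end{proposition}

\begin{proof}
(1) For $d\in\overline S_\mu$, put
\[
\iota(d)=q_i^{\mu_i(\mu_i-1)/2}\,dt^{-\mu_i}.
\]
This is invariant by \eqref{action}, so it lies in $S$ by Lemma \ref{ore}(2). The map is multiplicative because $t^{-\mu_i}d'=q_i^{\mu_i\nu_i}d't^{-\mu_i}$ for $d'$ of degree $\nu$.

(2) Identify $\overline L$ with $N[w]\rtimes\overline S$. The ring $\widetilde L=\overline L[t^{\pm1};\tau]$ contains $R$ and $\iota(\overline S)$. By \eqref{action}, the coefficient of the lowest power of $t$ in any nonzero invariant of $\widetilde L$ lies in $\overline S$. There are two cases.

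{\em Case 1: $f_i\in N[w]$.} By \eqref{action}, the element $z=t+q_if_it^2$ is invariant, so $z\in S$. Let $\pi:\widetilde L\to\overline S[t^{\pm1};\tau]$ be the homomorphism that applies $\varepsilon$ to the coefficients. It fixes the lowest term of each nonzero invariant, so it does not kill any such element. Therefore $\pi|_R$ extends to a graded homomorphism
\[
\pi:L\longrightarrow\FX\overline S[t;\tau],
\]
which agrees with the original map on $L\cap\widetilde L$. The graded division ring $\pi(S)$ contains $\pi(z)=t$ and all the elements $dt^{-\mu_i}$ with $d\in\overline S_\mu$. So $\pi$ maps $S$ isomorphically onto $\FX\overline S[t;\tau]$. Composing $\pi$ with the inverse of this isomorphism verifies condition (b) of Proposition \ref{split}.

{\em Case 2: $f_i\notin N[w]$.} Then $\varepsilon(\overline E_ix)=x(E_i)=0$ for all $x\in\overline L$. Let $s\in\widetilde L$ be a nonzero invariant of degree $\nu$, with lowest term $dt^m$, where $d\in\overline S_\mu$. Then
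\[
\iota(d)^{-1}s=c\,(t^h+xt^{h+1}+\dotsb),\qquad h=m+\mu_i,
\]
for some $c\in k^\times$ and $x\in\overline L$. This element is invariant, so \eqref{action} gives $\overline E_ix=q_i^h[h]$. Applying $\varepsilon$ shows that $h=0$. Hence $\nu_i=\mu_i+2m=m$.

So every nonzero invariant of degree $\nu$ has lowest exponent exactly $\nu_i$. The invariant $s-c\,\iota(d)$ has degree $\nu$ and involves only higher exponents, so it is zero. We conclude that $S=\iota(\overline S)$, and therefore $L\subseteq\widetilde L$.

Now $\widetilde L$ is the sum of the spaces $ft^nS$, with $f\in N[w]$ nonzero and homogeneous and $n\in\mathbb Z$. Each is a simple graded $S$-bimodule, because $ft^n$ commutes up to a scalar with every homogeneous $\iota(d)$. Hence $\widetilde L$ is semisimple, and so is its subbimodule $L$.
\end{proof}

\begin{proposition}\label{reach}
Let $R$ be a $U$-algebra and a split domain. Let $\mathcal Q$ be the set of graded, $U^-$-stable, completely prime ideals of $R$ with zero core. There is an ideal $Q_*\in\mathcal Q$ from which every member of $\mathcal Q$ is obtained by finitely many operations $(\,\cdot:E_i)$.
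\end{proposition}

\begin{proof}
Identify $L$ with $N[w]\rtimes S$, and put $M=R\cap\ker\varepsilon$. This is a graded completely prime ideal disjoint from $\Sigma$, so its core is zero. Thus $Q_*=(M:U^-)$ belongs to $\mathcal Q$.

Let $Q\in\mathcal Q$. By \eqref{core}, $(Q:U^+)=0$, so $Q\cap\Sigma=\varnothing$. Then $QL$ is a graded completely prime ideal of $L$ that contracts to $Q$, and it is stable under the extensions of the $F_i$ to $L$. By Lemma \ref{bimodule}(2), $QL=IS$ for a graded completely prime ideal $I$ of $C=N[w]\otimes Z$.

We claim that $IN_Z$ is a two-sided ideal of $N_Z$. It suffices to show that $f_iI\subseteq IN_Z$ for each $i$. This is clear if $f_i\in N[w]$, so assume otherwise. For $s\in\Sigma$ of degree $\lambda$,
\[
\frac{q_i^{\lambda_i}-q_i^{-\lambda_i}}{q_i-q_i^{-1}}\,s=\varepsilon(E_iF_is)=(F_is)(E_i)=0.
\]
Hence $\lambda_i=0$, and then $F_is=0$ by local finiteness. So $F_i$ kills $S$, and $\alpha_i$ is orthogonal to all the degrees of $S$. If $g\in C_{-\beta}$, applying $F_i$ to \eqref{type} shows that $F_ig$ satisfies \eqref{type} for $\beta+\alpha_i$. Thus $F_ig\in C_{-\beta-\alpha_i}$, by Lemma \ref{bimodule}(2).

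Next, consider the operator
\[
F'g=\frac{gf_i-f_iK_i^{-1}(g)}{q_i-q_i^{-1}}
\]
on $N_Z$; compare \cite{BS}. From \eqref{leib} and $E_jf_i=\delta_{ij}$ we get
\[
E_jF'-F'E_j=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\]
So the map $F_i-F':C\to N_Z$ commutes with all the $E_j$. By induction on $\hgt\beta$, it sends $C_{-\beta}$ to invariants of $N_Z$ of nonzero degree, and these are zero. Hence $F'I=F_iI\subseteq I$. It follows that $f_iI\subseteq I+If_i$, which proves the claim.

By the PBW theorem, $N_Z$ is a free left $C$-module with a basis containing $1$. So $IN_Z\cap C=I$. Choose a graded ideal of $N_Z$ that is maximal among those meeting $C$ in $I$. It is prime because $I$ is prime. By Lemma \ref{primesN} over $Z$, it equals $U^+(y)^\perp$ for some $y=s_{i_1}\dotsb s_{i_l}$.

Since $L=C\otimes_ZS$, it follows that $QL$ consists of the $a\in L$ with $a(u)=0$ for all $u\in U^+(y)$. As $a(u)=\varepsilon(ua)$, this says that
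\[
Q=(\dotsb(M:E_{i_1})\dotsb:E_{i_l}).
\]
Now apply $(\,\cdot:U^-)$ to both sides. The left side is unchanged. On the right, the mirror of \eqref{commute} lets us replace $M$ by $Q_*$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a $U$-algebra, $M$ a toric ideal of $A$, and $\Gamma=\Gamma(A/M)$.

{\rm (1)} Let $Q$ be a graded, $U^+$-stable, completely prime ideal with the same core as $M$. Then the localization of $A/Q$ at its nonzero homogeneous invariants is isomorphic to $N[w]\rtimes S$, for some $w\in W$ and some $\Gamma$-toric graded division ring $S$.

{\rm (2)} Suppose that $A$ is noetherian and $\Gamma$ is torsionfree. Let $P$ be a prime ideal with the same core as $M$. Then $P$ is completely prime, and $\Fract A/P\cong\Fract\cO_{\bp}(K^m)$ for some field $K\supseteq k$ and matrix $\bp$ over $k$. If $P$ is graded, we may take $K=k$.
\end{theorem}

\begin{proof}
After factoring out $(M:U)$, we may assume that this core is zero. Then $A$ is a domain, by Proposition \ref{taylor}.

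(1) Let $Q$ be any graded, $U^+$-stable, completely prime ideal. Call it {\em good} if $A/Q$ is split and $S(A/Q)$ is $\Gamma$-toric. Call it {\em small} if $S(A/Q)$ is thin, with commutation scalars in $\Gamma$. Propositions \ref{thinsplit} and \ref{step} give three facts:
\begin{itemize}
\item[(i)] small ideals are good;
\item[(ii)] if $Q$ is good, then $(Q:F_i)$ is good;
\item[(iii)] if $(Q:F_i)$ is small, then $Q$ is small.
\end{itemize}

Put $Q_M=(M:U^+)$. The invariants of $A/Q_M$ embed in $A/M$, so $Q_M$ is small. By (i) and (ii), the ideal $(Q_M:U^-)=0$ is good. Our hypotheses also hold for the mirror of $A$. So the mirror is split, and its ring $S$ is $\Gamma$-toric.

Apply Proposition \ref{reach} to the mirror. It gives a graded, $U^+$-stable, completely prime ideal $Q_*$ of $A$ from which every such ideal with zero core is obtained by operations $(\,\cdot:F_i)$. This applies in particular to $Q_M$, so $Q_*$ is small by (iii). Hence all of these ideals are good, by (i) and (ii).

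(2) We use the correspondence between primes under localization of noetherian rings \cite[Chapter 10]{GW}. The ideal $Q=(P:U^+)$ is prime, and $(Q:U^-)=0$. So $Q$ contains no nonzero homogeneous invariant of the mirror of $A$. It is therefore contracted from a prime of the localization of the mirror at these invariants. By Proposition \ref{primesL}, $Q$ is completely prime.

Now (1) applies to $Q$. By the definition of $Q$, the prime $P/Q$ contains no nonzero homogeneous invariant of $A/Q$. So it extends to a prime of $N[w]\rtimes S$, which is graded if $P$ is. The factor by this prime is a localization of $A/P$, and Proposition \ref{primesL} completes the proof.
\end{proof}

\section{Examples}

To apply Theorem \ref{main}, we only need to exhibit one toric ideal with the right core. We do this for the two classes in Theorem \ref{intro}.

\subsection{Quantum homogeneous spaces}

The algebra $\cO_q(G)$ is spanned by the matrix coefficients of the finite dimensional graded $U$-modules. It is noetherian, has finite Gel'fand-Kirillov dimension, and is a $U$-algebra under right translation \cite{BG, joseph}. A right coideal subalgebra $A$ is a graded $U$-stable subalgebra.

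Let $\epsilon$ be the counit, and let $M$ be the kernel of the graded homomorphism
\[
A\longrightarrow k[X],\qquad a\longmapsto\sum_\mu\epsilon(a_\mu)e^\mu .
\]
Then $M$ is toric and $\Gamma(A/M)=\langle q\rangle$. A homogeneous matrix coefficient $a$ with $\epsilon(Ua)=0$ is zero, so $(M:U)=0$. Corollary \ref{zero} now gives Theorem \ref{intro}(1). If $A$ is noetherian, then Theorem \ref{main}(2) applies to every prime of $A$ with zero core.

Suppose that $\cO_q(G)$ is faithfully flat over $A$. Then extension of one-sided ideals is injective, so $A$ is noetherian. Let $I$ be a nonzero graded $U$-stable ideal of $A$. Then $I\cO_q(G)$ is a nonzero right ideal and right coideal of the Hopf algebra $\cO_q(G)$, so it is the whole algebra. Faithful flatness forces $I=A$. Thus every prime of $A$ has zero core, and Theorem \ref{intro}(2) follows.

By \cite{MS}, this class contains the algebra of invariants of any coideal subalgebra of $U$ that acts semisimply on the finite dimensional modules. Besides $\cO_q(G)$ itself, it therefore includes the quantized quotients of $G$ by Levi subgroups, and the quantum symmetric spaces of \cite{letzter} whenever that semisimplicity holds.

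\subsection{Quantum spherical varieties}

Let $A$ be a quantum spherical variety, that is, a noetherian $U$-algebra in which each simple graded module occurs at most once. Let $P$ be a prime whose core is completely prime. This is automatic if $P$ is completely prime.

Put $R=A/(P:U)$. By complete reducibility, the highest weight vectors of $R$ are images of those of $A$. So $S=S(R)$ is thin, and $\Gamma(S)$ lies in the parameter group of $A$. By Proposition \ref{thinsplit},
\begin{equation}\label{local}
R\Sigma^{-1}\cong N[w]\rtimes S.
\end{equation}
The kernel of $\varepsilon:R\to S$ is a toric ideal with zero core. So Theorem \ref{main}(2) applies to $P$ when the parameter group is torsionfree. This proves Theorem \ref{intro}(3).

Neither hypothesis in Theorem \ref{intro}(3) can be omitted. If $V$ is a simple $U_q(\mathfrak{sl}_2)$-module with $\dim V>1$, then ${\rm End}\,V$ is a multiplicity free prime $U$-algebra that is not a domain. Also, every quantum affine space is spherical for a torus, and the real quaternions are a factor of the quantum plane with parameter $-1$. This is the obstruction noted at the end of \cite{hay}.

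\section{PI Degree Parity}

In this section $k=k_0(q)$, where $k_0$ is any field and $q$ is an indeterminate. Let $A$ be either a right coideal subalgebra of $\cO_q(G)$, or a quantum spherical variety that is a domain and has parameter group $\langle q\rangle$. By Corollary \ref{zero}, there is a quantum torus $\mathbb T$ with
\[
A\subseteq\mathbb T\subseteq\Fract A .
\]
Fix any such torus, with generators $y_1,\dotsc,y_n$ and relations $y_iy_j=q^{a_{ij}}y_jy_i$. Suppose that $\mathbb A$ is a finitely generated $k_0[q^{\pm1}]$-subalgebra that spans $A$. For $\zeta\in k_0^\times$, put $\mathbb A_\zeta=\mathbb A/(q-\zeta)\mathbb A$ and $\bl(\zeta)=(\zeta^{a_{ij}})$.

\begin{theorem}\label{parity}
The following holds for all but finitely many roots of unity $\zeta\in k_0$. If $\mathbb A_\zeta$ is a domain, then
\[
\Fract\mathbb A_\zeta\cong\Fract\cO_{\bl(\zeta)}(k_0^n).
\]
In particular, $\mathbb A_\zeta$ is then a PI ring with the same PI degree as $\cO_{\bl(\zeta)}(k_0^n)$.
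\end{theorem}

\begin{proof}
Choose nonzero $b_j,c_j\in\mathbb A$ with $b_jy_j=c_j$. Choose a nonzero $h\in k_0[q]$ such that, as elements of $\mathbb T$, the generators of $\mathbb A$ have coefficients in $k_0[q^{\pm1},h^{-1}]$, and each $b_j$ has a coefficient that is a unit of this ring.

If $h(\zeta)\ne0$, specialization gives a homomorphism $\phi$ from $\mathbb A_\zeta$ to the quantum torus over $k_0$ with matrix $\bl(\zeta)$, and $\phi(b_j)\ne0$. So the image of $\phi$ is a finitely generated PI domain with the same division ring of fractions as that torus. Its Gel'fand-Kirillov dimension is the transcendence degree of the center of this division ring, which is $n$ \cite[Chapter 10]{KL}.

On the other hand, finitely generated $k_0[q^{\pm1}]$-submodules of $\mathbb A$ are free. Hence ${\rm GKdim}\,\mathbb A_\zeta\le{\rm GKdim}\,A\le n$. A proper factor of a domain of finite Gel'fand-Kirillov dimension has smaller dimension \cite[Proposition 3.15]{KL}, so $\phi$ is injective.
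\end{proof}

The PI degree can now be read off from \cite[Proposition 7.1]{DP}. If the order $\ell$ of $\zeta$ is prime to the nonzero invariant factors of $(a_{ij})$, then
\[
{\rm PIdeg}\,\mathbb A_\zeta=\ell^{\,r/2},\qquad r={\rm rank}\,(a_{ij}).
\]
For spherical varieties, $r$ has a closed form.

\begin{proposition}\label{rank}
Let $A$ be a quantum spherical variety that is a domain, and assume that its highest weight vectors commute. Let $\Lambda\subseteq X\otimes\mathbb Q$ be the span of their weights, and let $\rho$ be the involution equal to $1$ on $\Lambda$ and $-1$ on $\Lambda^\perp$. Let $J$ be the set of simple roots in $\Lambda^\perp$, and let $w_J$ be the longest element of the corresponding subgroup of $W$. Put $w=w_Jw_0$, and let $m$ be its length. Then $\mathbb T$ may be chosen so that
\[
n=m+\dim\Lambda,\qquad r=n-\dim\ker(w-\rho).
\]
\end{proposition}

\begin{proof}
The symbols of a simple summand of $A$ with highest weight vector $v$ of weight $\lambda$ span $\bigl(\sum_iE_i^{\lambda_i+1}U^+\bigr)^\perp\otimes v$. The weights $\lambda$ form a monoid. So the Schubert cell algebra in \eqref{gr} and \eqref{local} is $\bigl(\sum_{\alpha_i\in J}E_iU^+\bigr)^\perp$. Its character shows that its roots are the positive roots outside the span of $J$. Hence it is $N[w]$ for $w=w_Jw_0$.

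Let $\beta_1,\dotsc,\beta_m$ be these roots, in the order given by a reduced expression for $w$. Then $s_{\beta_m}\dotsb s_{\beta_1}=w$. Here $S$ is a commutative Laurent polynomial ring, and Theorem \ref{cgl}(1) places $N[w]\rtimes S$ inside a quantum torus $\mathbb T\subseteq\Fract A$. By the Levendorskii-Soibelman relations, the alternating form of $\mathbb T$ on $\mathbb Q^m\oplus\Lambda$ is given by
\[
\omega(e_i,e_j)=(\beta_i,\beta_j)\ \ (i<j),\qquad\omega(\mu,e_i)=(\beta_i,\mu),\qquad\omega(\Lambda,\Lambda)=0.
\]

For $(a,\mu)\in\mathbb Q^m\oplus\Lambda$ and $0\le i\le m$, put
\[
\nu^{(i)}=\mu+\sum_{j\le i}a_j\beta_j-\sum_{j>i}a_j\beta_j .
\]
Then $(a,\mu)$ is $\omega$-orthogonal to $e_i$ exactly when $(\beta_i,\nu^{(i-1)}+\nu^{(i)})=0$, that is, when $\nu^{(i)}=s_{\beta_i}\nu^{(i-1)}$. It is $\omega$-orthogonal to $\Lambda$ exactly when $\sum a_j\beta_j\in\Lambda^\perp$, that is, when $\nu^{(m)}=\rho\,\nu^{(0)}$. Conversely, any $\nu^{(0)}\in\ker(w-\rho)$ determines a unique pair $(a,\mu)$ through these equations. So the radical of $\omega$ is isomorphic to $\ker(w-\rho)$.
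\end{proof}

As a check, take quantum $d\times d$ matrices with $G=GL_d\times GL_d$. Then $J=\varnothing$, the involution $\rho$ interchanges the two factors, and $\ker(w-\rho)$ has dimension $d$. We get PI degree $\ell^{d(d-1)/2}$, in agreement with \cite[Section 5.3]{hay}.

For the skew polynomial rings of \cite{hay}, PI degree parity holds whenever the skewness parameters differ from $1$. This suggests that the exceptional set in Theorem \ref{parity} is small.

\begin{question}
Suppose that $\mathbb A$ is stable under the divided powers of the $E_i$ and $F_i$. Can the orders of the exceptional roots of unity in Theorem {\rm\ref{parity}} be bounded in terms of $G$ alone?
\end{question}

\end{document}
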